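\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\cost}{cost}

\title{Linear Recoloring of Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a graph on $n$ vertices has maximum average degree at most $d-\eps$, then any two of its $(d+1)$-colorings are joined by at most $\bigl(1+\frac{d-1}{\eps}\bigr)n$ single-vertex recolorings, all intermediate colorings being proper. Bousquet and Perarnau gave a polynomial bound in this setting, which Feghali improved to $O(n(\log n)^{d-1})$. For $d\ge3$, we also prove an $O(n\log n)$ bound that needs no $\eps$: it suffices that the maximum average degree is less than $d$.

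Both results hold for list colorings, and the first one settles the Mad Coloring Reconfiguration Conjecture of Cambie, Cames van Batenburg and Cranston. For planar graphs we obtain the bounds $7n$ with $8$ colors and $O(n\log n)$ with $7$ colors. The latter confirms Cereceda's conjecture for $7$-colorings of planar graphs.
\end{abstract}

\section{Introduction}

Given two solutions of a combinatorial problem, one may ask whether the first can be turned into the second by small modifications that never leave the set of solutions, and how many modifications this takes. We study this question for vertex colorings, where a modification changes the color of one vertex.

Throughout, $G$ is a finite simple graph on $n$ vertices and all colorings are proper. The vertices of the \emph{$k$-recoloring graph} $\C_k(G)$ are the colorings of $G$ with colors in $\{1,\dots,k\}$, and two of them are adjacent when they differ on a single vertex. More generally, a \emph{$k$-assignment} $L$ gives each vertex $v$ a list $L(v)$ of at least $k$ colors. The graph $\C_L(G)$ is defined in the same way on the \emph{$L$-colorings}, in which each vertex takes a color from its list.

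Distances in $\C_k(G)$ can be finite and yet superpolynomial~\cite{BC}, but sparse graphs behave better. If $G$ is $r$-degenerate and $k\ge r+2$, then $\C_k(G)$ is connected~\cite{CHJ,DFFV}, and Cereceda~\cite{Cer} conjectured that its diameter is $O(n^2)$. Bousquet and Heinrich~\cite{BH} proved the bound $O(n^{r+1})$, and a quadratic bound for $k\ge\frac32(r+1)$. Bousquet and Perarnau~\cite{BP} proved a linear bound for $k\ge 2r+2$. Cereceda's conjecture is open for every $r\ge2$. For $7$-colorings of planar graphs, the best bound we are aware of is the $O(n^6)$ given by~\cite{BH}.

A second measure of sparsity is the \emph{maximum average degree} $\mad(G)$, the largest value of $2|E(H)|/|V(H)|$ over the non-empty subgraphs $H$ of $G$. The main theorem of~\cite{BP} states that if $\mad(G)\le d-\eps$ and $k\ge d+1$, then $\diam(\C_k(G))=O(n^c)$ for some $c=c(d,\eps)$. Feghali~\cite{Feg} lowered this to $O(n(\log n)^{d-1})$. Recently, Zheng and Lu~\cite{ZL} obtained $O(n(\log n)^{\lfloor (d-1)/(k-d)\rfloor})$ and raised the problem of a linear bound for $k<2d$. For lists, the Mad Coloring Reconfiguration Conjecture of Cambie, Cames van Batenburg and Cranston~\cite{CCC} predicts a linear diameter whenever $k\ge\mad(G)+2$. It is easy when $\mad(G)\le2$. Cranston, Wang and Yu~\cite{CWY}, extending~\cite{Cra}, proved it when $\mad(G)$ lies in $(2,3)\cup(3,3.75)$, in a stronger form that bounds the number of recolorings of each vertex.

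\paragraph{Our results.}
In Section~\ref{sec:linear}, we prove that if $\mad(G)\le d-\eps$ and $L$ is a $(d+1)$-assignment, then
\[
\diam(\C_L(G))\le\Bigl(1+\frac{d-1}{\eps}\Bigr)n .
\]
This gives the optimal order in $n$ in the whole range of the theorem of Bousquet and Perarnau, and it proves the conjecture of~\cite{CCC}. We delete the vertices one at a time and put them back with the look-ahead argument of~\cite{BP}. The new ingredient is the order of deletion. Each vertex carries a weight that records how much work one of its recolorings will cause, and we always delete a vertex of least weight per spare color. A potential function then bounds the total work.

In Section~\ref{sec:critical}, we remove $\eps$ from the hypothesis. We show that if $d\ge3$, $\mad(G)<d$ and $L$ is a $(d+1)$-assignment, then $\diam(\C_L(G))=O(n\log n)$. The previous bound for $\C_{d+1}(G)$ was $O(n^d)$, by~\cite{BH}. Neither hypothesis can be weakened. The graph $\C_{d+1}(K_{d+1})$ has no edges although $\mad(K_{d+1})=d$, and the $3$-recoloring graph of a path has quadratic diameter~\cite{BJLPP}.

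In Section~\ref{sec:planar}, we apply both results to planar and degenerate graphs. We do not know whether the logarithm in the second result can be removed, and we explain why a better order of deletion would not be enough. Cereceda's conjecture for general degenerate graphs remains open.

\section{Linear diameter with $d+1$ colors}\label{sec:linear}

We start with some notation. For a graph $H$, we write $N_H(v)$, $N_H[v]$ and $\deg_H(v)$ for the neighborhood, the closed neighborhood and the degree of $v$. A \emph{recoloring sequence} is a walk in a recoloring graph, and each of its \emph{steps} recolors one vertex. If $w$ is a function on vertices and $X$ is a set of vertices, then $w(X)=\sum_{x\in X}w(x)$.

\begin{theorem}\label{thm:linear}
Let $d\ge1$ be an integer and let $\eps>0$. If $G$ is a graph on $n$ vertices with $\mad(G)\le d-\eps$ and $L$ is a $(d+1)$-assignment, then
\[
\diam(\C_L(G))\le\Bigl(1+\frac{d-1}{\eps}\Bigr)n .
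\]
In particular, the same bound holds for $\C_k(G)$ for every $k\ge d+1$.
\end{theorem}

To join two colorings $\alpha$ and $\beta$, we may first shrink each list $L(v)$ to $d+1$ colors that include $\alpha(v)$ and $\beta(v)$. So in this section and the next, \emph{every list has exactly $d+1$ colors}, and ``coloring'' means $L$-coloring.

Let $H$ be an induced subgraph of $G$. We set
\[
s_H(v)=d-\deg_H(v),\qquad \varphi(H)=\sum_{v\in V(H)}s_H(v)=d|V(H)|-2|E(H)|.
\]
The \emph{slack} $s_H(v)$ may be negative. Now give each vertex $v$ of $H$ a weight $w(v)>0$. The \emph{weight} of a recoloring sequence that recolors each vertex $v$ exactly $t(v)$ times is $\sum_v w(v)t(v)$. Let $\cost(H,w)$ be the least number $c\in[0,\infty]$ such that any two colorings of $H$ are joined by a sequence of weight at most $c$. The empty graph has cost $0$, and $\cost(G,\mathbf 1)=\diam(\C_L(G))$.

The first lemma is a weighted form of the argument that Bousquet and Perarnau~\cite{BP} use for degenerate graphs. Its unweighted form is known as the Extension Lemma~\cite{BBFHMP,Cra}.

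\begin{lemma}\label{lem:vertex}
Let $v$ be a vertex of $H$ with $s=s_H(v)\ge1$, and let $y=w(v)/s$. Define $w'$ on $H-v$ by adding $y$ to the weight of each neighbor of $v$. Then
\[
\cost(H,w)\le\cost(H-v,w')+(2s-1)y .
\]
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be colorings of $H$. Join their restrictions to $H-v$ by a sequence of $w'$-weight at most $\cost(H-v,w')$. Suppose that $m$ of its steps recolor a neighbor of $v$. Split these $m$ steps, in order, into $\lceil m/s\rceil$ groups of size at most $s$.

Just before the first step of each group, give $v$ a color that is not currently on a neighbor of $v$ and is not assigned by any step of the group. This is possible because at most $\deg_H(v)+s=d$ colors are excluded. All the steps of the group are then valid in $H$. At the end, give $v$ the color $\beta(v)$.

The vertex $v$ is recolored at most $\lceil m/s\rceil+1\le (m+2s-1)/s$ times, so it contributes at most $ym+(2s-1)y$ to the weight. The term $ym$ is exactly the difference between the $w'$-weight and the $w$-weight of the sequence in $H-v$.
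\end{proof}

We now choose the order in which Lemma~\ref{lem:vertex} is applied. A \emph{state} is a triple $(H,w,\tau)$, with $H$ and $w$ as above and $\tau\ge0$, such that
\[
w(v)\ge\tau\, s_H(v)\qquad\text{for every }v\in V(H).
\]
We call $\tau$ the \emph{clock}. A vertex is \emph{tight} if equality holds. Since weights are positive, a tight vertex has slack at least $1$. The \emph{potential} of the state is
\[
\Psi=\sum_{v\in V(H)}\bigl(w(v)-\tau s_H(v)\bigr)=w(V(H))-\tau\varphi(H)\ \ge\ 0 .
\]
We use two operations on states.
\begin{itemize}
\item[(D)] Delete a tight vertex and add $\tau$ to the weight of each of its neighbors.
\item[(R)] Raise the clock to a value for which the triple is still a state.
\end{itemize}
If $\varphi(H)>0$, then some vertex has positive slack, so the clock can be raised only until a vertex becomes tight.

\begin{lemma}\label{lem:potential}
Applying \emph{(D)} to a tight vertex of slack $s$ gives a state with the same potential, and lowers the cost by at most $(2s-1)\tau$. Raising the clock by $\delta$ lowers the potential by $\delta\varphi(H)$.
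\end{lemma}

\begin{proof}
The deleted vertex contributes $0$ to $\Psi$. Each of its neighbors $u$ gains $\tau$ in weight and $1$ in slack, so $w(u)-\tau s_H(u)$ does not change. The bound on the cost is Lemma~\ref{lem:vertex} with $y=\tau$. The last statement follows from the definition of $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Every induced subgraph $H$ of $G$ satisfies $\varphi(H)\ge\eps|V(H)|$. Start from the state $(G,\mathbf 1,0)$, whose potential is $n$. As long as the graph is not empty, raise the clock until some vertex is tight, and delete that vertex. Let $y_v$ be the clock and $s_v$ the slack of $v$ at the moment when $v$ is deleted. By Lemma~\ref{lem:potential},
\begin{equation}\label{eq:cost}
\diam(\C_L(G))\le\sum_v(2s_v-1)y_v .
\end{equation}

Suppose that the clock is raised by $\delta$ while the current graph is $H$. This contributes $\delta|V(H)|$ to $\sum_v y_v$, and it lowers the potential by at least $\eps\delta|V(H)|$. Deletions do not change the potential, and it never becomes negative. Therefore
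\begin{equation}\label{eq:sum}
\sum_v y_v\le n/\eps .
\end{equation}

Deleting $v$ removes its weight $s_vy_v$ and adds $y_v$ to the weights of $d-s_v$ neighbors. The total weight goes from $n$ to $0$, so $\sum_v(2s_v-d)y_v=n$. Hence the right-hand side of~\eqref{eq:cost} equals $n+(d-1)\sum_v y_v$, and~\eqref{eq:sum} completes the proof.
\end{proof}

Taking $d=\lceil\mad(G)\rceil+1$ and $\eps=1$ proves the conjecture of~\cite{CCC}.

\begin{corollary}
If $L$ is a $k$-assignment with $k\ge\mad(G)+2$, then $\diam(\C_L(G))\le(\lceil\mad(G)\rceil+1)\,n$.
\end{corollary}

For $d=2$, the order $n/\eps$ in Theorem~\ref{thm:linear} is attained by disjoint unions of paths on $\lfloor2/\eps\rfloor$ vertices; see~\cite{ZL} for the exact coefficient. The next section shows that the situation is different for $d\ge3$.

\section{Recoloring graphs of maximum average degree less than $d$}\label{sec:critical}

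If $\mad(G)<d$, then $\varphi(H)\ge1$ for every non-empty $H$. So Theorem~\ref{thm:linear} applies with $\eps=1/n$ and gives a quadratic bound. We improve it as follows.

\begin{theorem}\label{thm:critical}
For every integer $d\ge3$ there is a constant $c$ such that, for every graph $G$ on $n\ge2$ vertices with $\mad(G)<d$ and every $(d+1)$-assignment $L$, we have $\diam(\C_L(G))\le c\,n\log n$.
\end{theorem}

In this section we fix $d\ge3$ and a graph $G$ with $\mad(G)<d$. In particular, $G$ contains no $K_{d+1}$. All constants, including those hidden in the $O$-notation, depend only on $d$.

Let us first describe the idea. We would like to spend only $O(n)$ each time the clock doubles. A deletion at clock $\tau$ costs $O(\tau)$, so we can afford $O(n/\tau)$ of them. At suitable moments, only $O(n/\tau)$ vertices are close to a vertex that has large weight or degree different from $d$. The others lie in light $d$-regular regions, and we show that such a region can be deleted all at once for a constant times its own weight. For this we first unfreeze a well-spread set of vertices, an idea that comes from the work of Bousquet, Feuilloley, Heinrich and Rabie~\cite{BFHR} on $(\Delta+1)$-colorings.

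A vertex $v$ is \emph{unfrozen} in a coloring if some color of its list does not appear on its closed neighborhood. With our lists, a vertex of degree less than $d$ is always unfrozen. We need the following result, and only for graphs of bounded size.

\begin{theorem}[Cambie, Cames van Batenburg, Cranston, van den Heuvel and Kang~\cite{CCCHK}]\label{thm:cited}
Let $F$ be a connected graph of maximum degree at least $3$, and let $L'$ be a list assignment with $|L'(v)|\ge\deg_F(v)+1$ for every vertex $v$. Any two $L'$-colorings of $F$, each of which has an unfrozen vertex, are joined by a recoloring sequence with $O(|V(F)|^2)$ steps.
\end{theorem}

Let $M=d^7$. A \emph{cell} of $H$ is a set $Z$ of at most $M$ vertices, with a distinguished \emph{center} $v\in Z$, such that
\begin{itemize}
\item $H[Z]$ is connected and every vertex of $Z$ has degree exactly $d$ in $H$;
\item $Z$ contains every vertex at distance at most $3$ from $v$ in $H$.
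\end{itemize}
Whether the center is unfrozen depends only on the colors inside the cell.

\begin{lemma}\label{lem:cell}
There is a constant $c_1\ge1$ with the following property. Let $Z$ be a cell of $H$ with center $v$, and let $H'$ be an induced subgraph of $H$ that contains $Z$.
\begin{enumerate}
\item[(a)] Let $\psi$ and $\psi'$ be colorings of $H'-Z$ that differ on at most one vertex. Then there is a coloring of $Z$ that extends both $\psi$ and $\psi'$ to $H'$, and in which $v$ is unfrozen.
\item[(b)] Let $Y\supseteq Z$ be a set of at most $2M$ vertices of degree at most $d$ in $H'$, with $H'[Y]$ connected. Let $\gamma$ and $\gamma'$ be colorings of $H'$ that agree outside $Y$, each having an unfrozen vertex in $Y$. Then $\gamma$ can be transformed into $\gamma'$ in at most $c_1$ steps, recoloring only vertices of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We argue as in Lov\'asz's proof of Brooks' theorem~\cite{Lov}. Since $G$ has no $K_{d+1}$, the center $v$ has two non-adjacent neighbors $p$ and $p'$. They have no neighbors outside $Z$. If their lists intersect, give them the same color. Otherwise $|L(p)\cup L(p')|>|L(v)|$, and we color them so that one of the two gets a color outside $L(v)$.

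Color the rest of $Z$ greedily, by non-increasing distance from $v$ in $H[Z]$, avoiding the colors of outside neighbors under both $\psi$ and $\psi'$. A vertex with no neighbor outside $Z$ has at most $d$ colors to avoid. A vertex $x$ with a neighbor outside $Z$ is at distance at least $3$ from $v$. So it has a neighbor in $Z$ that is closer to $v$ and is neither $p$ nor $p'$, and this neighbor is still uncolored. The other neighbors of $x$ show at most $(d-1)+1=d$ colors under $\psi$ and $\psi'$ together. Thus the greedy coloring succeeds. By the choice made for $p$ and $p'$, at most $d$ colors of $L(v)$ appear on $N_H[v]$, so $v$ is unfrozen.

(b) For $x\in Y$, obtain $L'(x)$ from $L(x)$ by removing the colors of the neighbors of $x$ outside $Y$. Then $|L'(x)|\ge\deg_{H'[Y]}(x)+1$. The restrictions of $\gamma$ and $\gamma'$ to $Y$ are $L'$-colorings, and each has an unfrozen vertex. The vertex $v$ has degree $d\ge3$ in $H'[Y]$, so Theorem~\ref{thm:cited} applies.
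\end{proof}

The next lemma deletes a connected union of light cells. The point is that the additive term does not involve $\tau|X|$.

\begin{lemma}\label{lem:region}
There are constants $\eta\in(0,1]$ and $c_2$ with the following property. Let $X$ be a union of pairwise disjoint cells of $H$ with $H[X]$ connected. Suppose that some vertex $z\notin X$ with $\deg_H(z)<d$ has a neighbor in $X$, and that $w(x)\le\eta\tau$ for every $x\in X$. Define $w'(b)=w(b)+\tau|N_H(b)\cap X|$ for $b\in V(H)\setminus X$. Then
\[
\cost(H,w)\le\cost(H-X,w')+c_2\bigl(w(X)+w(z)\bigr).
\]
\end{lemma}

\begin{proof}
Let $Q$ be the graph whose vertices are the cells forming $X$, two cells being adjacent if an edge of $H$ joins them. It is connected and has maximum degree less than $q=dM+1$. Set $K=(c_1q)^q$ and $\eta=1/(KM)$. Let $\alpha$ and $\beta$ be colorings of $H$.

\paragraph{Unfreezing the centers.}
Order the cells as $Z_1,\dots,Z_\ell$ so that $Z_1$ contains a neighbor of $z$ and each $Z_i$ with $i\ge2$ is adjacent in $Q$ to some $Z_{\pi(i)}$ with $\pi(i)<i$. Let $Y_1=Z_1\cup\{z\}$, and let $Y_i=Z_i\cup Z_{\pi(i)}$ for $i\ge2$.

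Starting from $\alpha$, we unfreeze the centers in this order. Suppose that the centers of $Z_1,\dots,Z_{i-1}$ are unfrozen in the current coloring $\gamma$. Then $\gamma$ has an unfrozen vertex in $Y_i$, namely $z$ or the center of $Z_{\pi(i)}$. By Lemma~\ref{lem:cell}(a) with $\psi=\psi'$, there is a coloring $\gamma'$ that agrees with $\gamma$ outside $Z_i$ and in which the center of $Z_i$ is unfrozen. By Lemma~\ref{lem:cell}(b), we can go from $\gamma$ to $\gamma'$ in at most $c_1$ steps inside $Y_i$. The earlier centers are unfrozen in $\gamma'$, because their cells have the same colors as in $\gamma$.

Each vertex lies in at most $q$ of the sets $Y_i$, so the whole sequence has weight at most $c_1q(w(X)+w(z))$. We do the same starting from $\beta$. At the price of $2c_1q(w(X)+w(z))$, we may thus assume that all centers are unfrozen in both $\alpha$ and $\beta$.

\paragraph{Inserting the cells.}
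Join the restrictions of $\alpha$ and $\beta$ to $H-X$ by a sequence of $w'$-weight at most $\cost(H-X,w')$, and let $t(b)$ be the number of times it recolors $b$. For a cell $Z$, let
\[
e(Z)=\sum_{b\in V(H)\setminus X}|N_H(b)\cap Z|\;t(b).
\]
Give each cell a \emph{rank} in $\{1,\dots,q\}$ so that adjacent cells have distinct ranks. We put the cells back one at a time, by non-decreasing rank.

When $Z$ is put back, suppose that $m$ steps of the current sequence recolor a neighbor of $Z$. Just before each of them, recolor $Z$ to the coloring that Lemma~\ref{lem:cell}(a) provides for the two colorings before and after that step. The step is then valid. At the end, recolor $Z$ to agree with $\beta$. Each of these $m+1$ transformations starts and ends with the center of $Z$ unfrozen, so it takes at most $c_1$ steps by Lemma~\ref{lem:cell}(b) with $Y=Z$. Hence the number $T(Z)$ of steps that recolor a vertex of $Z$ satisfies
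\[
T(Z)\le c_1\Bigl(1+e(Z)+\sum_{Z'}T(Z')\Bigr),
\]
where $Z'$ ranges over the neighbors of $Z$ in $Q$ of smaller rank.

Consider the paths of $Q$ along which the rank decreases, including those with a single cell. Each has at most $q$ cells, and at most $q^q$ of them start, or end, at a given cell. Unfolding the recursion gives
\[
T(Z)\le c_1^{\,q}\sum_{P}\bigl(1+e(Z_P)\bigr),
\]
where $P$ ranges over these paths starting at $Z$, and $Z_P$ is the last cell of $P$. Since $w(Z)\le M\eta\tau$ for every cell, the steps inside $X$ have total weight at most
\[
\sum_Z w(Z)T(Z)\le K\,w(X)+KM\eta\tau\sum_Z e(Z)=K\,w(X)+\tau\sum_Z e(Z).
\]
The last term is exactly the difference between the $w'$-weight and the $w$-weight of the sequence in $H-X$. So the lemma holds with $c_2=2c_1q+K$.
\end{proof}

Call a state $(H,w,\tau)$ \emph{balanced} if $\tau>0$, $\Psi\le n$ and $\tau\varphi(H)\le n$.

\begin{lemma}\label{lem:stage}
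For every balanced state $(H,w,\tau)$ there is a balanced state $(H',w',\tau')$ with $\tau'\ge2\tau$ and $\cost(H,w)\le\cost(H',w')+O(n)$.
\end{lemma}

\begin{proof}
The total weight of $H$ is $\Psi+\tau\varphi(H)\le2n$. Call a vertex $v$ \emph{marked} if $\deg_H(v)\ne d$ or $w(v)>\eta\tau$.

\paragraph{Few vertices are close to a marked vertex.}
Since $w(v)\ge\tau s_H(v)$, the positive slacks sum to at most $2n/\tau$. Since $\varphi(H)\ge0$, the absolute values of the negative slacks also sum to at most $2n/\tau$. At most $2n/(\eta\tau)$ vertices have weight more than $\eta\tau$. So there are $O(n/\tau)$ marked vertices, and their degrees sum to $O(n/\tau)$.

On a shortest path from a vertex to the set of marked vertices, all internal vertices have degree $d$. Hence the number of vertices at distance at most $3$ from a marked vertex is at most
\[
\sum_{v\text{ marked}}\bigl(1+(1+d+d^2)\deg_H(v)\bigr)=O(n/\tau).
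\]

\paragraph{The other vertices lie in cells.}
Take a maximal family of pairwise disjoint balls of radius $3$ in $H$ that contain no marked vertex. Let $U$ be the set of vertices joined to one of these balls by a path of length at most $3$ with no marked vertex. Run a breadth-first search from all the balls at once in the subgraph of unmarked vertices. It partitions $U$ into connected sets, each containing one ball and lying within distance $6$ of its center through vertices of degree $d$. Each set has at most $1+d+\dots+d^6\le M$ vertices, so it is a cell.

If the ball of radius $3$ around a vertex $u$ has no marked vertex, then by maximality it meets a ball of the family, and so $u\in U$. Therefore
\begin{equation}\label{eq:outside}
|V(H)\setminus U|=O(n/\tau).
\end{equation}
Call the components of $H[U]$ \emph{regions}. Each region is a union of cells.

\paragraph{Running the clock.}
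We apply (R) and (D) as before, raising the clock $\theta$ continuously from $\tau$, with one change. Just before a tight vertex $z$ is deleted, we delete every remaining region $X$ that contains a neighbor of $z$, using Lemma~\ref{lem:region} with $\theta$ in place of $\tau$.

With this rule, no neighbor of a region is deleted while the region is present. So its vertices keep their degree $d$ and their weight, which is at most $\eta\tau\le\eta\theta$, and its cells remain cells. In particular, vertices of $U$ are never tight. A tight vertex has degree less than $d$, so Lemma~\ref{lem:region} does apply.

When $X$ is deleted, each remaining vertex gains $\theta$ in weight for each unit it gains in slack. Thus we still have a state, $z$ is still tight, and the potential drops by $w(X)$. Together with Lemma~\ref{lem:potential}, this shows that the potential never increases.

We stop as soon as $\theta\ge2\tau$ and the current graph $H'$ satisfies $\theta\varphi(H')\le n$. The state reached is balanced. The clock never passes $6\tau$, for otherwise the potential would drop by at least
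\[
\int_{2\tau}^{6\tau}\frac n\theta\,d\theta=n\ln3>n .
\]

It remains to add up the costs. The terms $c_2w(X)$ from Lemma~\ref{lem:region} sum to at most $2c_2n$. A tight vertex $z$ lies outside $U$ and has weight at most $6d\tau$. It causes the deletion of fewer than $d$ regions, and its own deletion costs at most $(2d-1)\cdot6\tau$. So all the other terms amount to $O(\tau)$ for each vertex outside $U$, which is $O(n)$ in total by~\eqref{eq:outside}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Every slack is at most $d$, so $(G,\mathbf 1,1/d)$ is a state. It is balanced because $0\le\varphi(G)\le dn$. After $\lceil\log_2(dn)\rceil+1$ applications of Lemma~\ref{lem:stage}, we reach a balanced state $(H,w,\tau)$ with $\tau>n$. Then $\varphi(H)<1$, so $H$ is empty and has cost $0$. Each application costs $O(n)$, and thus $\diam(\C_L(G))=\cost(G,\mathbf 1)=O(n\log n)$.
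\end{proof}

\section{Recoloring planar graphs and related classes}\label{sec:planar}

The icosahedron has a $6$-coloring in which no vertex can be recolored (see~\cite{BP}), so a bound for all planar graphs needs at least $7$ colors. The results of~\cite{BH}, \cite{Feg} and~\cite{ZL} give the bounds $O(n^6)$, $O(n(\log n)^6)$ and $O(n(\log n)^3)$ for $7$, $8$ and $9$ colors, respectively. Dvo\v r\'ak and Feghali~\cite{DF1} proved the bound $8n$ for $10$ colors. We improve all four.

\begin{corollary}
Let $G$ be a planar graph on $n\ge3$ vertices and let $L$ be a $k$-assignment. If $k\ge8$, then
\[
\diam(\C_L(G))\le\frac{2k-9}{k-7}\,n\le7n .
\]
If $k=7$, then $\diam(\C_L(G))=O(n\log n)$, and also $\diam(\C_L(G))\le n+\frac5{12}n^2$.
\end{corollary}

\begin{proof}
By Euler's formula, $\mad(G)\le6-12/n$. For $k\ge8$, apply Theorem~\ref{thm:linear} with $d=k-1$ and $\eps=k-7$. For $k=7$, apply Theorem~\ref{thm:critical} with $d=6$, and Theorem~\ref{thm:linear} with $d=6$ and $\eps=12/n$.
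\end{proof}

Note that the quadratic bound predicted by Cereceda's conjecture for $7$ colors already follows from Section~\ref{sec:linear} alone.

Fewer colors suffice when short cycles are excluded. The next corollary should be compared with the known linear bounds for $7$ colors in the triangle-free case~\cite{DF2} and for $5$ colors when the girth is at least $6$~\cite{BBFHMP}.

\begin{corollary}
Let $G$ be a planar graph on $n\ge2$ vertices with girth at least $g$, and let $L$ be a $k$-assignment. Then $\diam(\C_L(G))$ is bounded as follows.
\begin{center}
\begin{tabular}{c|ccccc}
$(g,k)$ & $(4,5)$ & $(4,6)$ & $(5,5)$ & $(6,4)$ & $(7,4)$\\ \hline
bound & $O(n\log n)$ & $5n$ & $11n/2$ & $O(n\log n)$ & $11n$
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
Euler's formula gives $\mad(G)<2g/(g-2)$. Take $d=k-1$. The two bounds with a logarithm follow from Theorem~\ref{thm:critical}. The other three follow from Theorem~\ref{thm:linear} with $\eps=1$, $2/3$ and $1/5$, respectively.
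\end{proof}

An $r$-degenerate graph with $r\ge1$ satisfies $\mad(G)<2r$. So Theorem~\ref{thm:critical} also applies with one color fewer than the linear bound of~\cite{BP}, where the previous bound was quadratic~\cite{Cer}.

\begin{corollary}\label{cor:degenerate}
For fixed $r\ge2$, if $G$ is $r$-degenerate and $L$ is a $(2r+1)$-assignment, then $\diam(\C_L(G))=O(n\log n)$.
\end{corollary}

Bartier et al.~\cite{BBFHMP} conjectured that $r+3$ colors give a linear diameter for $r$-degenerate graphs. Corollary~\ref{cor:degenerate} proves the case $r=2$ up to a logarithmic factor.

We expect that the bound in Theorem~\ref{thm:critical} can be made linear, but we have not been able to prove it. The following example shows that Lemma~\ref{lem:vertex} alone cannot achieve this, whatever the order of deletion. It is a limitation of the estimate, not a lower bound on the diameter.

\begin{proposition}
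Let $d=4$. For every $h\ge1$, there is a $2$-degenerate graph on $n=2^{h+2}-2$ vertices with the following property. However its vertices are deleted by Lemma~\ref{lem:vertex}, starting from unit weights, the additive terms sum to at least $hn/4$.
\end{proposition}

\begin{proof}
Take the complete binary tree of height $h$. Replace each node by two non-adjacent vertices and each edge by a $K_{2,2}$. The resulting graph is $2$-degenerate and has $2^{h-i+1}$ vertices at height $i$, the leaves having height $0$. Set $x_v=2^{i-1}$ if $v$ has height $i<h$, and $x_v=2^{h-2}$ if $v$ has height $h$. A direct check gives
\[
4x_v\le1+\sum_{u\in N(v)}\min(x_u,x_v)\qquad\text{for every }v.
\]

Fix an order of deletion, and let $s_v$ and $y_v$ be the values of $s$ and $y$ when Lemma~\ref{lem:vertex} is applied to $v$. Then $s_vy_v=1+\sum_u y_u$, where $u$ ranges over the neighbors deleted before $v$. Exactly $4-s_v$ neighbors are deleted after $v$, so
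\[
4y_v\ge1+\sum_{u\in N(v)}\min(y_u,y_v).
\]
Let $v$ minimize $y_v/x_v$, and let $\lambda$ be this minimum. The two inequalities give
\[
4y_v\ge1+\lambda(4x_v-1)=4y_v+1-\lambda,
\]
so $\lambda\ge1$. Therefore $\sum_v(2s_v-1)y_v\ge\sum_v x_v\ge h2^h\ge hn/4$.
\end{proof}

\end{document}
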